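\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Dcal{{\mathcal D}}
\def\Fcal{{\mathcal F}}
\def\Hcal{{\mathcal H}}
\def\Kcal{{\mathcal K}}
\def\Ocal{{\mathcal O}}
\def\Rcal{{\mathcal R}}
\def\Rfrak{{\mathfrak R}}
\def\Kbar{{\bar K}}
\def\disc{\mathrm{disc}}
\def\ord{\mathrm{ord}}
\def\rot{\mathrm{rot}}

\theoremstyle{plain}
\newtheorem*{PetConj}{Petsche's Conjecture}
\newtheorem*{VojConj}{Vojta's Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Szpiro's Inequality for Rational Maps]{Szpiro's Inequality for Critically Separable Rational Maps}
\author{Claude}
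\date{Autonomous unpublished manuscript}

\begin{abstract}
Petsche has conjectured that the minimal critical discriminant of a critically separable rational map of degree $d$ over a number field is bounded by the power $(2d-2)(2d-3)+\epsilon$ of its radical. We prove the corresponding statement over function fields of characteristic zero, in every degree, with $\epsilon=0$ and with no hypothesis of semistability. Over number fields we show that the exponent cannot be lowered. We also show that Vojta's conjecture implies Petsche's conjecture for cubic maps, and implies it for semistable maps of any degree outside a proper closed subset of moduli.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $K$ be the function field of a complex curve of genus $g$. A theorem of Szpiro \cite{Szpiro} bounds the degree of the minimal discriminant of a non-isotrivial semistable elliptic curve over $K$ by $6(2g-2+s)$, where $s$ is the number of places of bad reduction. This theorem is the origin of Szpiro's conjecture over number fields, and it is the main reason to believe in the exponent $6$.

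Petsche \cite{Petsche} has proposed a version of Szpiro's conjecture for rational maps of the projective line. He arrived at its exponent by a local scaling argument. Our purpose is to prove the geometric theorem which stands behind his conjecture, and to see what it implies over number fields.

We first recall the definitions of \cite{Petsche}. Throughout, $K$ is either a number field or a {\em function field}, meaning the function field of a smooth projective curve over an algebraically closed field $k$ of characteristic zero. Fix $d\geq3$ and $\lambda\in K^\times$. The family $\Fcal_{d,\lambda}(K)$ consists of the rational maps
\begin{equation}\label{Standard}
\phi(x)=\frac{A(x)}{B(x)}=\frac{x^d+a_{d-1}x^{d-1}+\dots+a_0}{\lambda x^{d-1}+b_{d-2}x^{d-2}+\dots+b_0}
\end{equation}
over $K$ which have degree $d$, have $2d-2$ distinct critical points, and satisfy $(d-1)\lambda a_{d-1}=(d-\lambda)b_{d-2}$. Two such maps are {\em isomorphic} if they are conjugate by an affine transformation over $K$. The critical points are the roots of the Wronskian $W_{A,B}=BA'-AB'$.

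Let $S_\lambda$ be the set of places which are Archimedean or at which $\lambda$ is not integral. For $v\notin S_\lambda$, let $\delta_v(\phi)$ be the least value of $\ord_v(\disc(W_{A,B}))$ among the maps $(\ref{Standard})$ which are isomorphic to $\phi$ and have $v$-integral coefficients. The {\em minimal critical discriminant} $\Delta(\phi)$ is the ideal, or the effective divisor, with exponents $\delta_v(\phi)$. We write $\Rfrak(\Delta(\phi))$ for its radical, and call the places in its support {\em bad}.

\begin{PetConj}[\cite{Petsche}, Conjecture 1]
For a number field $K$, an integer $d\geq3$, an element $\lambda\in K^\times$, and $\epsilon>0$, every $\phi\in\Fcal_{d,\lambda}(K)$ satisfies
\begin{equation}\label{PetscheIneq}
\NN_{K/\QQ}(\Delta(\phi))\ll_{K,d,\lambda,\epsilon}\NN_{K/\QQ}(\Rfrak(\Delta(\phi)))^{(2d-2)(2d-3)+\epsilon}.
\end{equation}
\end{PetConj}

\begin{dfn}
Let $e_1,\dots,e_{2d-2}\in\Kbar$ be the critical points of $\phi$. We say that $\phi$ is {\em semistable} at a non-Archimedean place $v$ if the rational number $\min_{i\neq j}\ord_v(e_i-e_j)$ is an integer.
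\end{dfn}

Our main result is the following.

\begin{thm}\label{MainThm}
Let $K$ be a function field of genus $g$, let $d\geq3$, and let $\lambda\in k^\times$. If $\phi\in\Fcal_{d,\lambda}(K)$ has $s\geq1$ bad places, then
\begin{equation}\label{MainIneq}
\deg\Delta(\phi)\leq(2d-2)(2d-3)(2g-2+s+\kappa).
\end{equation}
Here $\kappa=1$ if $g=0$ and $\phi$ is semistable at none of its bad places, and $\kappa=0$ otherwise. For arbitrary $\lambda\in K^\times$, every $\phi\in\Fcal_{d,\lambda}(K)$ satisfies
\begin{equation*}
\deg\Delta(\phi)\leq(2d-2)(2d-3)\deg\Rfrak(\Delta(\phi))+O_{K,d,\lambda}(1).
\end{equation*}
\end{thm}

We will see in $\S$\ref{PolySect} that equality occurs in $(\ref{MainIneq})$ for every $d$, with $s$ arbitrarily large, and that $\kappa$ cannot be omitted. The same construction shows that Petsche's exponent is best possible over number fields.

\begin{thm}\label{OptimalThm}
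For every number field $K$, every $d\geq3$, and every $\lambda\in K^\times$, the inequality $(\ref{PetscheIneq})$ is false with any exponent smaller than $(2d-2)(2d-3)$.
\end{thm}

Since Petsche's conjecture contains Szpiro's conjecture for semistable elliptic curves \cite{Petsche}, our upper bounds over number fields are conditional. We assume Vojta's conjecture with truncated counting functions, which is stated in $\S$\ref{NumberSect}. That conjecture allows an exceptional set, whereas $(\ref{PetscheIneq})$ does not, and the role of Theorem~\ref{MainThm} is to control the exceptional curves. Let $M_n$ denote the variety of ordered $n$-tuples of distinct points on the affine line, modulo affine transformations.

\begin{thm}\label{VojtaThm}
Assume Vojta's conjecture. Let $K$ be a number field, let $\lambda\in K^\times$, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] The inequality $(\ref{PetscheIneq})$ holds for all $\phi\in\Fcal_{3,\lambda}(K)$.
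\item[(b)] For each $d\geq3$ there is a proper closed subset $X$ of $M_{2d-2}$, with no component of dimension less than $2$, such that $(\ref{PetscheIneq})$ holds for all everywhere semistable $\phi\in\Fcal_{d,\lambda}(K)$ whose critical points define a point outside $X$.
\end{itemize}
\end{thm}

This falls short of a conditional proof of the whole conjecture: for $d\geq4$ we have not been able to remove the set $X$. We describe what is missing at the end of $\S$\ref{NumberSect}.

The proof of Theorem~\ref{MainThm} is topological. The motion of the critical points gives a monodromy representation in the braid group. This group acts on the real line, and the degree of $\Delta(\phi)$ becomes a translation length, which is bounded by the method of Milnor \cite{Milnor} and Wood \cite{Wood}. The link with arithmetic is Lemma~\ref{LocalLemma}: the local braid of a minimal model has translation number in $[0,1)$, however degenerate the reduction may be.

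The idea of proving Szpiro's inequality by translation numbers is due to Amor\'os-Bogomolov-Katzarkov-Pantev \cite{ABKP} and Zhang \cite{Zhang}. Bogomolov-Katzarkov-Pantev \cite{BKP} extended it to hyperelliptic fibrations, using the action of the symplectic group on the Lagrangian Grassmannian; see also Beauville \cite{Beauville}. We use instead the action of Nielsen and Thurston \cite{ShortWiest}, whose translation number was studied by Malyutin \cite{Malyutin}. The closest precedent is the bound $2g-2$ for the self-intersection of a section of a surface bundle over a base of genus $g\geq1$, which Morita \cite{Morita} obtained from the same action; see also \cite{BKM}, \cite{Bowden}. Theorem~\ref{PolyThm} below is an adaptation of that bound to pointed rational curves with arbitrary degenerate fibers.

On the algebraic side, the $abc$ theorem for function fields, applied to ratios of differences of critical points, gives an exponent of order $d^3$ in place of $(2d-2)(2d-3)$. The $1+\epsilon$ height inequality of McQuillan and Yamanoi (see \cite{Yamanoi}, and \cite{Curvature} for a recent proof) gives the right leading constant, but with an error term depending on the configuration of the critical points, which here is not fixed.

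The paper is arranged as follows. In $\S$\ref{PolySect} we express $\Delta(\phi)$ in terms of the critical points alone and give two examples. In $\S$\ref{SzpiroSect} we prove Theorem~\ref{MainThm}, and in $\S$\ref{NumberSect} we prove Theorems~\ref{OptimalThm} and~\ref{VojtaThm}.

\section{The Critical Polynomial}\label{PolySect}

Let $F(x)$ be a monic polynomial of degree $n\geq3$ over a field of characteristic zero, with distinct roots $e_1,\dots,e_n$, and set $N=n(n-1)$. Given a normalized discrete valuation $\ord_v$ of the field, extended in any way to an algebraic closure, define
\begin{equation*}
\rho_v=\min_{i\neq j}\ord_v(e_i-e_j),\qquad\theta_v=\rho_v-\lfloor\rho_v\rfloor,
\end{equation*}
and
\begin{equation}\label{DeltaDef}
\begin{split}
\delta_v(F)&=\ord_v(\disc(F))-N\lfloor\rho_v\rfloor\\
&=N\theta_v+\sum_{i\neq j}\big(\ord_v(e_i-e_j)-\rho_v\big).
\end{split}
\end{equation}
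Thus $\delta_v(F)$ is a nonnegative integer. Both $\delta_v(F)$ and $\theta_v$ are unchanged when the roots are moved by an affine transformation over the ground field. We say that $F$ has {\em potentially good reduction} at $v$ if $\delta_v(F)=N\theta_v$, that is, if all the differences $e_i-e_j$ have the same valuation.

Call $F$ {\em centered} if it has the form $x^n+f_2x^{n-2}+\dots+f_n$. In this case $ne_i=\sum_j(e_i-e_j)$. So if $n$ is a $v$-adic unit, then
\begin{equation}\label{Newton}
\rho_v=\min_i\ord_v(e_i)=\min_j\ord_v(f_j)/j.
\end{equation}
If moreover $\delta_v(F)=0$, then a rescaling of $F$ has integral coefficients and unit discriminant, so its splitting field is unramified at $v$.

The {\em critical polynomial} of the map $(\ref{Standard})$ is $F=\lambda^{-1}W_{A,B}$; for it $n=2d-2$ and $N=(2d-2)(2d-3)$. Each isomorphism class in $\Fcal_{d,\lambda}(K)$ contains a {\em centered} map, one with $a_{d-1}=b_{d-2}=0$ (\cite{Petsche} $\S$1), and the critical polynomial of such a map is centered. In a monic polynomial of degree $m$, we give the coefficient of $x^{m-j}$ weight $j$.

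\begin{lem}\label{IntegralLemma}
Let $A$ and $B$ be centered monic polynomials of degrees $d$ and $d-1$ with indeterminate coefficients, and let $f_2,\dots,f_n$ be the coefficients of $W_{A,B}$. Then each coefficient of $A$ and $B$ satisfies a monic, weighted homogeneous equation over $\QQ[f_2,\dots,f_n]$.
\end{lem}

\begin{proof}
Each $f_j$ is homogeneous of weight $j$. By the Nullstellensatz and the graded Nakayama lemma, it suffices to show that over $\CC$ the equation $W_{A,B}=x^{2d-2}$ forces $A=x^d$ and $B=x^{d-1}$. The span of $A$ and $B$ has a basis whose members vanish at $0$ to orders $i<j\leq d$, and then $W_{A,B}$ vanishes to order exactly $i+j-1$. Hence $i=d-1$ and $j=d$, and the span is that of $x^{d-1}$ and $x^d$. The normalizations of $A$ and $B$ give the claim.
\end{proof}

\begin{prop}\label{CompareProp}
There are constants $C_v$, depending only on $K$, $d$, $\lambda$, and $v$, and equal to zero for all but finitely many $v$, such that
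\begin{equation*}
|\delta_v(\phi)-\delta_v(F)|\leq C_v
\end{equation*}
for all $v\notin S_\lambda$ and all $\phi\in\Fcal_{d,\lambda}(K)$ with critical polynomial $F$. If $K$ is a function field and $\lambda\in k^\times$, then every $C_v$ is zero.
\end{prop}

\begin{proof}
For any map $A/B$ isomorphic to $\phi$ we have
\begin{equation*}
\ord_v(\disc(W_{A,B}))=(2n-2)\ord_v(\lambda)+\delta_v(F)+N\lfloor\rho_v\rfloor,
\end{equation*}
where $\rho_v$ is computed from the critical points $e_i$ of $A/B$. If $A$ and $B$ are $v$-integral, then so is each $\lambda e_i$, and thus $\lfloor\rho_v\rfloor\geq-\ord_v(\lambda)$.

For the other direction take $A/B$ centered. By Lemma~\ref{IntegralLemma} there is an integer $r_v\geq0$, independent of $\phi$, such that each coefficient of weight $j$ of $A$ or of $B/\lambda$ has valuation at least $j(\rho_v-r_v)$. We may take $r_v=0$ whenever $n$ is a unit at $v$ and the equations of the lemma have $v$-integral coefficients. After a scaling we have $\lfloor\rho_v\rfloor=r_v$, and then $A$ and $B$ are $v$-integral.
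\end{proof}

\begin{ex}\label{MovingEx}
For each $d\geq3$ there is a map $\phi_0=A/B$ over $\QQ$, with $\deg A=d$ and $\deg B=d-1$, whose Wronskian has distinct roots and vanishes at $\pm1$. For $d=3$ take $(x^3-7x)/(x^2+2)$, with Wronskian $(x^2-1)(x^2+14)$. To pass from $d$ to $d+1$, choose $r\in\QQ$ with $B(r)W_{A,B}(r)\neq0$, and replace $A$ and $B$ by
\begin{equation*}
(x-r)A+\eta(x^2-1)^2\quad\text{and}\quad(x-r)B.
\end{equation*}
The new Wronskian is $(x-r)^2W_{A,B}+\eta W_1$, where $W_1(\pm1)=0$ and $W_1(r)\neq0$. For small nonzero $\eta\in\QQ$ it has $2d$ distinct roots. The numerator and denominator are then coprime, since a common root would be a double root of the Wronskian.

Let $c_1,\dots,c_n$ be the critical points of $\phi_0$, and let $t\in K$ be different from all of them. The map $\phi_0(t+1/x)$ is unramified at $\infty$, so after post-composition with a suitable automorphism of $\PP^1_K$ it becomes a member $\phi_t$ of $\Fcal_{d,\lambda}(K)$. Its critical points $e_i=1/(c_i-t)$ satisfy
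\begin{equation}\label{MovingDiff}
e_i-e_j=\frac{c_j-c_i}{(t-c_i)(t-c_j)}.
\end{equation}

Now let $K$ be a function field, let $\lambda\in k^\times$, and let $t$ be a nonconstant function of degree $m$. At a zero of $t-c_i$ of order $\mu$ we find $\rho_v=-\mu$ and $\delta_v=(n-1)(n-2)\mu$, and there are no other bad places. Hence $\deg\Delta(\phi_t)=N(n-2)m$. If $t$ is branched only over $c_1,\dots,c_n$, then $2g-2+s=(n-2)m$ by the Riemann-Hurwitz formula, and $(\ref{MainIneq})$ is an equality.
\end{ex}

\begin{ex}\label{CubicEx}
A centered cubic map and its critical polynomial have the form
\begin{equation}\label{Cubic}
\phi(x)=\frac{x^3+ax+b}{\lambda(x^2+c)},\qquad F(x)=x^4+(3c-a)x^2-2bx+ac.
\end{equation}
Let $p_1,p_2,p_3$ be the products $(e_1-e_2)(e_3-e_4)$, $(e_1-e_3)(e_2-e_4)$, and $(e_1-e_4)(e_2-e_3)$. The quadratic invariant of the quartic $F$ turns out to be a square:
\begin{equation}\label{Square}
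\tfrac12(p_1^2+p_2^2+p_3^2)=f_2^2+12f_4=(a+3c)^2.
\end{equation}
If $6$ is a unit at $v$, then $(\ref{Newton})$ and $(\ref{Square})$ give
\begin{equation}\label{CubicRho}
\rho_v=\min\{\tfrac12\ord_v(a),\tfrac13\ord_v(b),\tfrac12\ord_v(c)\}.
\end{equation}
In particular $\theta_v\in\{0,\frac13,\frac12,\frac23\}$. If $\theta_v$ is $\frac13$ or $\frac23$, then the minimum is attained only by $b$, and the reduction is potentially good because $x^4-2bx$ has distinct roots.

For the map $(x^3+t)/x^2$ over $k(t)$, the bad places are $0$ and $\infty$, with exponents $4$ and $8$. So the term $\kappa$ in $(\ref{MainIneq})$ is necessary.
\end{ex}

\section{The Szpiro Inequality}\label{SzpiroSect}

Let $\Hcal$ be the group of increasing homeomorphisms of $\RR$ which commute with $\tau(x)=x+1$. For $f\in\Hcal$, denote by $m^-(f)$ and $m^+(f)$ the minimum and maximum of the periodic function $f(x)-x$. Then $m^+(f^{-1})=-m^-(f)$. Also $m^+(f)-m^-(f)<1$, because $x\leq y<x+1$ implies $f(x)\leq f(y)<f(x)+1$. By evaluating a product at a suitable point, we see that for each index $j$,
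\begin{equation}\label{ProductBound}
m^-(f_1\cdots f_r)\leq m^-(f_j)+\sum_{i\neq j}m^+(f_i).
\end{equation}

The {\em translation number} $\rot(f)=\lim_{r\to\infty}f^r(x)/r$ is independent of $x$, is invariant under conjugation, and satisfies $\rot(f^r\tau^l)=r\cdot\rot(f)+l$. For an integer $l$, we have $\rot(f)<l$ if and only if $m^+(f)<l$, and $\rot(f)>l$ if and only if $m^-(f)>l$.

We view the braid group $B_n$ as the fundamental group of the space of $n$-element subsets of $\CC$. Rotating a subset once counterclockwise about the origin defines a central element $\Theta$, the full twist. The next lemma is a standard consequence of the construction of Nielsen and Thurston; see \cite{ShortWiest} and \cite{Malyutin}.

\begin{lem}\label{ActionLemma}
There is a homomorphism $B_n\to\Hcal$ which sends $\Theta$ to $\tau$ and has the following property. If a braid is represented by a motion taking place inside two or more disjoint closed discs, each containing at least one of the $n$ points, then its image has a fixed point.
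\end{lem}

\begin{proof}
Identify $B_n$ with the mapping class group, relative to the boundary, of a large closed disc $P$ with $n$ punctures. Give $P$ a complete hyperbolic metric of finite area with geodesic boundary. Its universal cover, together with its points at infinity, is a closed disc. Fix a lift $\ell$ of $\partial P$, and let $I$ be the open interval which remains when the closure of $\ell$ is removed from the boundary circle of this disc. A homeomorphism of $P$ fixing $\partial P$ pointwise has a unique lift fixing $\ell$ pointwise. By Nielsen's theory the lift induces an increasing homeomorphism of $I$ which depends only on the mapping class. This defines an action of $B_n$ on $I$.

The element $\Theta$ is the Dehn twist about $\partial P$. It moves the points at infinity, and permutes the other lifts of $\partial P$, in the same way as a generator of the stabilizer of $\ell$ in the deck group. It therefore has no fixed point in $I$, and we may identify $I$ with $\RR$ so that $\Theta$ acts as $\tau$. Since $\Theta$ is central, the image of $B_n$ lies in $\Hcal$.

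A braid of the stated kind is represented by a homeomorphism supported near the given discs. Choose an arc in $P$ with endpoints on $\partial P$ which avoids the support and separates one of the discs from the others. There are punctures on both sides of the arc, so a lift beginning on $\ell$ ends on a different lift of $\partial P$. Its endpoint is a fixed point in $I$.
\end{proof}

From now on we do not distinguish between a braid and its image in $\Hcal$. Let $C$ be a smooth projective complex curve, and let $F$ be a centered monic polynomial of degree $n$ over $\CC(C)$ with distinct roots. Given $v\in C$ and a local coordinate $t$ at $v$, set
\begin{equation*}
F_v(x)=t^{-n\lfloor\rho_v\rfloor}F(t^{\lfloor\rho_v\rfloor}x).
\end{equation*}
By $(\ref{Newton})$ the coefficients of $F_v$ are holomorphic at $v$, and its discriminant vanishes to order $\delta_v(F)$. As $t$ runs once counterclockwise around a small circle, the roots of $F_v$ trace out a braid $\beta_v$, which is well defined up to conjugation and is trivial if $\delta_v(F)=0$.

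\begin{lem}\label{LocalLemma}
We have $\rot(\beta_v)=\theta_v$, and in particular $m^+(\beta_v)<1$. If $F$ has potentially good reduction at $v$, then $\beta_v^r=\tau^{r\theta_v}$ for some integer $r\geq1$ with $r\theta_v\in\ZZ$.
\end{lem}

\begin{proof}
Choose $r\geq1$ so that the roots of $F_v$ are convergent power series in $u=t^{1/r}$. By $(\ref{Newton})$ they have the form $u^{r\theta_v}g_i(u)$, where the $g_i$ are holomorphic and the values $g_i(0)$ are not all equal. Hence $\beta_v^r$ is conjugate to $\Theta^{r\theta_v}\beta'$, where $\beta'$ is the braid traced by the $g_i(u)$ as $u$ circles the origin. This motion takes place in small discs about the distinct values $g_i(0)$, so $\beta'$ has a fixed point by Lemma~\ref{ActionLemma}. Thus $r\cdot\rot(\beta_v)=r\theta_v$. In the case of potentially good reduction the values $g_i(0)$ are all distinct, and $\beta'$ is trivial.
\end{proof}

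\begin{thm}\label{PolyThm}
Let $K$ be a function field of genus $g$, and let $F\in K[x]$ be monic of degree $n\geq3$ with distinct roots. Suppose that the set $S$ of places with $\delta_v(F)>0$ has $s\geq1$ elements. Then
\begin{equation*}
\sum_v\delta_v(F)\leq n(n-1)(2g-2+s+\kappa),
\end{equation*}
where $\kappa=1$ if $g=0$ and $\theta_v\neq0$ for all $v\in S$, and $\kappa=0$ otherwise.
\end{thm}

\begin{proof}
We may assume that $F$ is centered. All the data descend to the algebraic closure of a finitely generated field, so we may also assume that $K=\CC(C)$. Set $h=-\sum_v\lfloor\rho_v\rfloor$. Since the divisor of $\disc(F)$ has degree zero, $(\ref{DeltaDef})$ gives $\sum_v\delta_v(F)=Nh$. In particular $h$ is a positive integer.

Let $T$ be a finite set containing the poles of the coefficients of $F$ and the zeros of its discriminant. The roots of $F$ define a homomorphism $\pi_1(C\setminus T)\to B_n$. Near $v\in T$ they are $t^{\lfloor\rho_v\rfloor}$ times the roots of $F_v$, so a small loop about $v$ is sent to $\Theta^{\lfloor\rho_v\rfloor}\beta_v$, for a suitable choice of $\beta_v$ in its conjugacy class. The standard relation in $\pi_1(C\setminus T)$ therefore gives an identity
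\begin{equation}\label{Relation}
[\alpha_1,\alpha_1']\cdots[\alpha_g,\alpha_g']\prod_{v\in S}\beta_v=\tau^h
\end{equation}
in $\Hcal$.

Suppose that $g\geq1$. Write out the commutators in $(\ref{Relation})$ and apply $(\ref{ProductBound})$, with $\alpha_1$ as the distinguished factor. The factors $\alpha_1$ and $\alpha_1^{-1}$ together contribute $0$. Each of the other $2g-1$ pairs of mutually inverse factors contributes less than $1$, and so does each $\beta_v$, by Lemma~\ref{LocalLemma}. Thus $h<2g-1+s$, and so $h\leq2g-2+s$.

If $g=0$, the same argument gives $h<s$, so $h\leq s-1$ and $s\geq2$. If in addition $\theta_w=0$ for some $w\in S$, then $m^-(\beta_w)\leq0$. Taking $\beta_w$ as the distinguished factor gives $h<s-1$, and so $h\leq s-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Apply Theorem~\ref{PolyThm} to the critical polynomial of $\phi$, and use Proposition~\ref{CompareProp}.
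\end{proof}

\begin{rem}
Suppose that $e_1,\dots,e_n\in\CC[t]$ are distinct, and that their differences have no common zero and are not all constant. Theorem~\ref{PolyThm} then says that $\max_{i,j}\deg(e_i-e_j)$ is less than the number of distinct zeros of $\prod_{i<j}(e_i-e_j)$. For $n=3$ this is the Mason-Stothers theorem. No factor depending on $n$ appears.
\end{rem}

\section{The Conjecture over Number Fields}\label{NumberSect}

In this section $K$ is a number field, and $q_v$ denotes the order of the residue field at a non-Archimedean place $v$.

\begin{proof}[Proof of Theorem~\ref{OptimalThm}]
We use the maps $\phi_t$ of Example~\ref{MovingEx}, with $t=p/q$ for coprime integers $p$ and $q$. Set $G=\prod_i(p-c_iq)$, a rational number with bounded denominator. At a given place $v$, all the numbers $\ord_v(p-c_iq)$ except the largest are bounded independently of $t$, and they vanish if $v$ lies outside a fixed finite set. By $(\ref{MovingDiff})$ and Proposition~\ref{CompareProp}, for $v\notin S_\lambda$ we have
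\begin{equation}\label{MovingLocal}
\delta_v(\phi_t)=(n-1)(n-2)\ord_v(G)+O(1),
\end{equation}
with no error term outside a fixed finite set.

Fix distinct odd primes $\ell_1,\ell_2$ lying under no place of $S_\lambda$, and define $p$ and $q$ by $p+q=\ell_1^i$ and $p-q=\ell_2^j$. By Dirichlet's approximation theorem we may let $i$ and $j$ tend to infinity, through multiples of any fixed integer, in such a way that $\ell_1^i/\ell_2^j\to1$ in $\RR$. We can therefore keep $q/p$ as small as we like at every place of $S_\lambda$, so that $G/p^n$ is close to $1$ at these places. Summing $(\ref{MovingLocal})$ gives
\begin{equation*}
\log\NN_{K/\QQ}(\Delta(\phi_t))=N(n-2)[K:\QQ]\log p+O(1).
\end{equation*}
On the other hand, the factor $p^2-q^2$ of $G$ is supported on $\ell_1$ and $\ell_2$, so
\begin{equation*}
\log\NN_{K/\QQ}(\Rfrak(\Delta(\phi_t)))\leq(n-2)[K:\QQ]\log p+O(1).
\end{equation*}
Since $p\to\infty$, no exponent less than $N$ is admissible.
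\end{proof}

We turn to Theorem~\ref{VojtaThm}. Heights are logarithmic and relative to $K$. Let $Z$ be a smooth projective variety over $K$ and $D$ an effective divisor, and fix a model of both over a ring of $S$-integers. For $z\in Z(\Kbar)$ not on $D$, set
\begin{equation*}
N^{(1)}(D,z)=\frac{\sum_w\log q_w}{[K(z):K]},\qquad d_K(z)=\frac{\log\NN_{K/\QQ}(\disc(K(z)/K))}{[K(z):K]},
\end{equation*}
where $w$ runs over the places of $K(z)$ not above $S$ at which $z$ meets $D$.

\begin{VojConj}[\cite{Vojta}, Conjecture 2.3]
Suppose that $D$ has normal crossings, let $\Kcal_Z$ be a canonical divisor, and let $H$ be ample. Given $r\geq1$ and $\epsilon>0$, there is a proper closed subset of $Z$ outside which
\begin{equation*}
h_{\Kcal_Z+D}(z)\leq N^{(1)}(D,z)+d_K(z)+\epsilon h_H(z)+O(1)
\end{equation*}
for all $z\in Z(\Kbar)$ of degree at most $r$ over $K$.
\end{VojConj}

For a monic polynomial $F\in K[x]$ of degree $n$ with distinct roots, define
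\begin{equation*}
\Dcal(F)=\frac1N\sum_v\delta_v(F)\log q_v,\qquad\Rcal(F)=\sum_v\min\{1,\delta_v(F)\}\log q_v.
\end{equation*}
By Proposition~\ref{CompareProp}, in order to prove $(\ref{PetscheIneq})$ it suffices to show, for every $\epsilon>0$, that the critical polynomial satisfies
\begin{equation}\label{Goal}
\Dcal(F)\leq(1+\epsilon)\Rcal(F)+O(1).
\end{equation}

Regard $M_n$ as the complement of the hyperplanes $e_i=e_j$ in $\PP^{n-2}$. Let $z_F\in M_n(\Kbar)$ be the point given by an ordering of the roots of $F$, and let $h(F)$ be the projective height of the vector of differences $e_i-e_j$. From $(\ref{DeltaDef})$ and the product formula we obtain
\begin{equation}\label{DiscHeight}
\Dcal(F)\leq h(F)+\sum_v\theta_v\log q_v.
\end{equation}
If $D$ is the boundary of a fixed compactification of $M_n$, then
\begin{equation}\label{Conductor}
N^{(1)}(D,z_F)+d_K(z_F)\leq\Rcal(F)+O(1).
\end{equation}
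Indeed, any fixed finite set of places contributes $O(1)$. Outside such a set, a place with $\delta_v(F)=0$ is unramified in $K(z_F)$, and $z_F$ does not meet $D$ there. Any other place is tamely ramified, and so contributes at most $\log q_v$ to the left-hand side.

The same reasoning applies to the image of $z_F$ under each of the maps $M_n\to M_3=\PP^1\setminus\{0,1,\infty\}$ given by $(e_i-e_1)/(e_2-e_1)$. So Vojta's conjecture for $\PP^1$ implies the crude bound
\begin{equation}\label{Crude}
h(F)\ll\Rcal(F)+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{VojtaThm}(b)]
Here all the $\theta_v$ vanish, so by $(\ref{DiscHeight})$ it is enough to show that $h(F)\leq(1+\epsilon)\Rcal(F)+O(1)$.

Let $Z\to\PP^{n-2}$ be a smooth compactification of $M_n$ whose boundary $D$ has normal crossings, and let $L$ be the pullback of a hyperplane. Put $y_i=e_i-e_{i+1}$, with indices modulo $n$, and consider
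\begin{equation}\label{LogForm}
\frac1{y_n}\,d\log\frac{y_1}{y_{n-1}}\wedge\dots\wedge d\log\frac{y_{n-2}}{y_{n-1}}.
\end{equation}
Up to sign, this is the contraction of $dy_1\wedge\dots\wedge dy_{n-1}/(y_1\cdots y_n)$ with the Euler vector field. Since $\sum y_i=0$, it changes at most by a sign when the $y_i$ are permuted. Its product with each $y_i$ is therefore a logarithmic form, and as the $y_i$ generate $\Ocal(L)$, it defines a nonzero section of $\Ocal(\Kcal_Z+D-L)$. Vojta's conjecture, $(\ref{Conductor})$, and $(\ref{Crude})$ now give the required bound when $z_F$ lies outside a proper closed subset of $M_n$.

On the isolated points of this subset $h(F)$ is bounded. Consider a one-dimensional component, and let $g$ and $s$ be the genus and the number of points at infinity of its normalization. Apply Theorem~\ref{PolyThm} to the polynomial over its function field whose roots are $(e_i-e_1)/(e_2-e_1)$, for $1\leq i\leq n$. All the $\theta_v$ vanish, the bad places are the points at infinity, and the integer $h$ is the degree of $L$ on the curve. This degree is therefore at most $2g-2+s$. Vojta's conjecture for the curve, over its field of definition, together with $(\ref{Conductor})$, gives the required bound on this component. We take $X$ to be the union of the remaining components.
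\end{proof}

For part (a) we must also account for the fractional parts $\theta_v$. Let $Z$ be a smooth, projective, geometrically integral variety over $K$, and let $F$ be a centered monic polynomial of degree $n$ over $K(Z)$ with distinct roots. Summing over the prime divisors $Y$ of $Z$, define
\begin{equation*}
L=-\sum_Y\lfloor\rho_Y\rfloor Y,\qquad E=\sum_Y\delta_Y(F)Y,
\end{equation*}
and let $D$ be the support of $E$. By $(\ref{Newton})$ each $f_j$ is a section of $\Ocal(jL)$, and $\disc(F)$ is a section of $\Ocal(NL)$ with divisor $E$. For $z\in Z(K)$ outside the supports of $L$ and $E$, write $F_z\in K[x]$ for the specialization of $F$.

\begin{lem}\label{SpecLemma}
We have $\Dcal(F_z)-\Rcal(F_z)\leq h_L(z)-N^{(1)}(D,z)+O(1)$.
\end{lem}

\begin{proof}
Extend $Z$, $\Ocal(L)$, and the sections $f_j$ over a ring of $S$-integers. Let $v\notin S$, and let $i_v$ be the intersection multiplicity of $z$ with $E$ at $v$. A trivialization of $\Ocal(L)$ along $z$ gives a rescaling of $F_z$ which is $v$-integral and whose discriminant has valuation $i_v$. Hence $i_v-\delta_v(F_z)$ is a nonnegative multiple of $N$, and it follows that
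\begin{equation*}
\delta_v(F_z)/N-\min\{1,\delta_v(F_z)\}\leq i_v/N-\min\{1,i_v\}.
\end{equation*}
At a non-Archimedean place $v\in S$ the sections $f_j$ are bounded, so $\delta_v(F_z)\log q_v$ is at most the local height of $z$ with respect to $E$, plus a constant. The Archimedean local heights are bounded below. Summing over all places gives the lemma.
\end{proof}

When $Z$ is a curve, Theorem~\ref{PolyThm} says that $\deg L\leq\deg(\Kcal_Z+D)$, except possibly when $g=0$ and $\deg L=s-1$. For cubic maps the exceptions have a special shape.

\begin{lem}\label{ExceptionLemma}
Let $F$ be the critical polynomial of a map $(\ref{Cubic})$ over $\CC(t)$. Suppose that $\deg L=s-1$, and that $F$ fails to have potentially good reduction at some place. Then at each bad place $v$, either
\begin{itemize}
\item[(i)] $\theta_v=\frac12$ and the reduction is not potentially good, or
\item[(ii)] $\theta_v=\frac23$ and the reduction is potentially good.
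\end{itemize}
\end{lem}

\begin{proof}
By Theorem~\ref{PolyThm}, no bad place has $\theta_v=0$. Let $w$ be a place where the reduction is not potentially good; then $\theta_w=\frac12$ by Example~\ref{CubicEx}. By the same example, it remains only to exclude a place $v$ of potentially good reduction with $\theta_v\in\{\frac13,\frac12\}$.

By $(\ref{DeltaDef})$, the sum of the $\theta_u$ over the bad places $u$ is less than $\deg L$. This forces $s\geq3$, since for $s\leq2$ the relation $(\ref{Relation})$ and Lemma~\ref{LocalLemma} would make the two quantities equal.

Suppose that $v$ exists. Then $\beta_v^2\leq\tau$ pointwise. For $\theta_v=\frac13$ this holds because $\rot(\beta_v^2)<1$. For $\theta_v=\frac12$ it holds because $\beta_v^2\tau^{-1}$ has finite order by Lemma~\ref{LocalLemma}, and so is the identity. In $(\ref{Relation})$, replace each of the $s-2\geq1$ factors other than $\beta_v$ and $\beta_w$ by the strictly larger map $\tau$. We obtain $\beta_w>\tau\beta_v^{-1}$ pointwise, and therefore $\beta_w^2>\tau^2\beta_v^{-2}\geq\tau$. This gives $\rot(\beta_w)>\frac12$, a contradiction.
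\end{proof}

\begin{proof}[Proof of Theorem~\ref{VojtaThm}(a)]
We must prove $(\ref{Goal})$ for the polynomials $F$ in $(\ref{Cubic})$. We are free to replace $(a,b,c)$ by $(\alpha^2a,\alpha^3b,\alpha^2c)$ with $\alpha\in K^\times$.

{\em Step 1: maps with automorphisms.} If $a=c=0$, then $h(F)$ is constant and $(\ref{Goal})$ follows from $(\ref{DiscHeight})$. If $b=0$, then
\begin{equation*}
\disc(F)=16ac(a-c)^2(a-9c)^2,\qquad h(F)\leq\tfrac12h(a/c)+O(1).
\end{equation*}
For $v\nmid6$, $(\ref{CubicRho})$ shows that $\theta_v\leq\frac12$, and that $\delta_v(F)>0$ whenever $a/c$ reduces to $0$, $1$, or $\infty$. Vojta's conjecture for $\PP^1$ gives $h(a/c)\leq(1+\epsilon)\Rcal(F)+O(1)$, and again $(\ref{Goal})$ follows from $(\ref{DiscHeight})$.

In all other cases, a unique scaling puts $z=(a,b,c)$ either on the surface $a=b\neq0$ or on the curve $a=0$, $b=c\neq0$. The normalized coordinates are quotients of monomials of equal weight in the original ones. So Lemma~\ref{IntegralLemma} and $(\ref{Crude})$ give
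\begin{equation}\label{CrudeCubic}
h(z)\ll h(F_z)+1\ll\Rcal(F_z)+1.
\end{equation}
Hence it suffices to show that $\Dcal(F_z)-\Rcal(F_z)\leq\epsilon h(z)+O(1)$ for every $\epsilon>0$.

{\em Step 2: the surface.} Let $Z$ be a smooth projective model of the plane $a=b$, chosen so that $D$ has normal crossings. We claim that $\Kcal_Z+D-L$ is linearly equivalent to an effective divisor. Consider the rational $2$-form
\begin{equation*}
\omega=\frac{a+3c}{\disc(F)}\big(2f_2\,df_3\wedge df_4-3f_3\,df_2\wedge df_4+4f_4\,df_2\wedge df_3\big)
\end{equation*}
on $Z$. The expression in parentheses is the contraction of $df_2\wedge df_3\wedge df_4$ with the weighted Euler field. It is nonzero on $Z$, since $(a,b,c)\mapsto(f_2,f_3,f_4)$ is finite and the plane $a=b$ is generically transverse to that field. The Jacobian of $f_2,f_3,f_4$ with respect to $y_1,y_2,y_3$ is a constant multiple of $\prod_{i<j}(e_i-e_j)$. So over the splitting field, for any numbering of the roots, $\omega$ is a constant multiple of
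\begin{equation}\label{CubicForm}
\frac{a+3c}{(e_1-e_3)(e_2-e_4)}\cdot\frac1{y_4}\,d\log\frac{y_1}{y_3}\wedge d\log\frac{y_2}{y_3}.
\end{equation}

Fix a prime divisor $Y$. By $(\ref{Square})$ we may number the roots so that the first factor in $(\ref{CubicForm})$ is integral at $Y$. A cyclic renumbering changes this factor at most by a sign, so we may also arrange that $\ord_Y(y_4)=\rho_Y$. A generator of the logarithmic $2$-forms at $Y$ remains a generator in any finite extension. Hence $\ord_Y(\omega)+1\geq-\rho_Y$, and since the left-hand side is an integer, it is at least $-\lfloor\rho_Y\rfloor$. If $\delta_Y(F)=0$, then the splitting field is unramified at $Y$ and the ratios $y_i/y_j$ are units, so that $\ord_Y(\omega)\geq-\rho_Y=-\lfloor\rho_Y\rfloor$. Thus $\mathrm{div}(\omega)+D-L\geq0$, as claimed.

Lemma~\ref{SpecLemma} and Vojta's conjecture now give the required bound outside a proper closed subset of $Z$.

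{\em Step 3: the curves.} Apart from finitely many points, the remaining $z$ lie on finitely many geometrically integral curves over $K$, including the curve $a=0$, $b=c$. Let $Z$ now be the smooth projective model of one of them. If $\deg L\leq\deg(\Kcal_Z+D)$, then Lemma~\ref{SpecLemma} and Vojta's conjecture give the required bound.

Otherwise, Theorem~\ref{PolyThm} shows that $Z$ has genus zero and $\deg L=s-1$, where $s=\deg D$. The reduction of $F$ is not everywhere potentially good: if it were, the ratios of the differences of its roots would be constant, and by Lemma~\ref{IntegralLemma} so would $z$. Thus Lemma~\ref{ExceptionLemma} applies. In particular the $\QQ$-divisor $E'=\frac1NE-\frac12D$ is effective, and it has degree $\frac12(s-2)=\frac12\deg(\Kcal_Z+D)$.

Let $z\in Z(K)$, and let $v$ lie outside a sufficiently large fixed finite set $S$. If $z$ does not meet $D$ at $v$, then $\delta_v(F_z)=0$. Otherwise $z$ meets a single point $Y$ of $D$, with some multiplicity $m\geq1$, and $(\ref{Newton})$ gives
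\begin{equation}\label{Specialize}
\delta_v(F_z)=m\delta_Y(F)-N\lfloor m\theta_Y\rfloor.
\end{equation}
We claim that
\begin{equation*}
\frac{\delta_v(F_z)}N-\min\{1,\delta_v(F_z)\}\leq m\Big(\frac{\delta_Y(F)}N-\frac12\Big)-\frac12.
\end{equation*}
In case (i) of Lemma~\ref{ExceptionLemma}, this holds because $\delta_v(F_z)>0$ and $\lfloor m/2\rfloor\geq(m-1)/2$. In case (ii), the left-hand side is $-\frac13$, $-\frac23$, or $0$ according as $m\equiv1$, $2$, or $0$ modulo $3$, while the right-hand side is $(m-3)/6$. This proves the claim.

At a non-Archimedean place of $S$, the formula $(\ref{Specialize})$ holds near $Y$ with a bounded error. Since $\theta_Y\geq\frac12$, the contribution of such a place to $\Dcal(F_z)$ is at most the local height of $z$ with respect to $E'$, plus a constant. Summing over all places, we find that
\begin{equation*}
\Dcal(F_z)-\Rcal(F_z)\leq h_{E'}(z)-\tfrac12N^{(1)}(D,z)+O(1).
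\end{equation*}
By Vojta's conjecture the right-hand side is at most $\epsilon h(z)+O(1)$, which completes the proof.
\end{proof}

\begin{rem}
To remove the set $X$ from Theorem~\ref{VojtaThm}(b), it would suffice to know that $\Kcal_Z+D-L$ is pseudo-effective on a log resolution $(Z,D)$ of every closed subvariety of $M_n$, where $L$ is the pullback of a hyperplane. We have proved this for curves and for $M_n$ itself. We do not know whether it holds in the intermediate dimensions.
\end{rem}

\medskip

\end{document}
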